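\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering,height=220mm,width=150mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\renewcommand{\labelenumi}{(\roman{enumi})}
\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\cK{\mathcal{K}}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Fractional Integral Operators with Arbitrary Coefficient Matrices on Mixed-Norm Lebesgue Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multilinear fractional integral of Kenig and Stein is the restriction to tensor products of the linear operator
\[
 T_\lambda f(x)=\int_{\bbR^d}\frac{f(A(t,x))}{|t|^\lambda}\,dt,\qquad x\in\bbR^n,
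\]
with $d=mn$. Chen and Sun determined when $T_\lambda$ maps the mixed-norm space $L^{\vec p}$ to $L^q$, provided that a certain minor of $A$ is invertible, or $m=1$, or $n=1$. We solve this problem for every matrix $A$, in all dimensions and for all indices in $(0,\infty]$. The matrix determines $n$ intervals of coordinates. Besides inequalities between the indices, the answer contains a condition of a new kind: a certain matching between these intervals must not exist. We also find all Lorentz spaces $L^{q,u}$ into which $T_\lambda$ maps $L^{\vec p}$, and in particular all estimates of weak type.
\end{abstract}

\section{Introduction and the Main Results}

Kenig and Stein \cite{KS} extended the Hardy--Littlewood--Sobolev theorem to the integrals
\begin{equation}\label{eq:KS}
 \int_{\bbR^{mn}}\frac{f_1(l_1(t,x))\cdots f_{m+1}(l_{m+1}(t,x))}{|t|^\lambda}\,dt,\qquad x\in\bbR^n,
\end{equation}
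where the linear maps $l_i:\bbR^{mn}\times\bbR^n\to\bbR^n$ satisfy several non-degeneracy conditions. Chen and Sun \cite{CS1} replaced the product in (\ref{eq:KS}) by one function from a mixed-norm space of Benedek and Panzone \cite{BP}. They characterized the $L^q$ estimates for the resulting linear operator under the hypothesis that
\begin{equation}\label{eq:minor}
 t\mapsto (l_2(t,0),\ldots,l_{m+1}(t,0))\quad\mbox{is invertible on }\bbR^{mn},
\end{equation}
and they dispensed with this hypothesis when $m=1$ or $n=1$. Later they settled the Riesz potential between two mixed-norm spaces \cite{CS2}, completing results of \cite{BP,AB}, and a bilinear problem with general matrices \cite{CS3}. To our knowledge, the case where $m,n\ge2$ and (\ref{eq:minor}) fails has remained open.

In this paper, we give the characterization with no hypothesis on the linear maps. We also let the dimensions be arbitrary and give each scalar coordinate its own index. Let $d,n\ge1$ and $N=d+n$. For $\vec p\in(0,\infty]^N$, put
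\[
 \|f\|_{L^{\vec p}}=\Big\|\cdots\big\|f(y_1,\ldots,y_N)\big\|_{L^{p_1}_{y_1}}\cdots\Big\|_{L^{p_N}_{y_N}}.
\]
For a real $N\times N$ matrix $A$ and $\lambda>0$, define
\[
 T_\lambda f(x)=\int_{\bbR^d}\frac{f\big(A\binom tx\big)}{|t|^\lambda}\,dt,\qquad x\in\bbR^n.
\]
Boundedness means that the norm estimate holds for all Borel functions $f\ge0$. The setting of \cite{CS1} is the one where $d=mn$ and $\vec p$ is constant on each of the $m+1$ consecutive blocks of $n$ coordinates.

We need some notation. Suppose that $A$ is invertible and set
\[
 \Pi=A\begin{pmatrix}0&0\\0&I_n\end{pmatrix}A^{-1}.
\]
Let $\rho(i,j)$ be the rank of the submatrix of $\Pi$ formed by the columns $1,\ldots,i$ and the rows $j,\ldots,N$, with $\rho(0,j)=\rho(i,N+1)=0$. We call $[a,b]$ a \emph{link} of $A$ if
\[
 \rho(a,b)-\rho(a-1,b)-\rho(a,b+1)+\rho(a-1,b+1)=1.
\]
By Lemma~\ref{Lm:normal}, there are exactly $n$ links $\gamma=[a_\gamma,b_\gamma]$, they satisfy $a_\gamma\le b_\gamma$, and no two of them share an endpoint. So we regard them as intervals, possibly of one point. After linear changes of variables, a link is a coordinate $x_\gamma$ of $x$ which enters $f$ exactly at the places $a_\gamma$ and $b_\gamma$.

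Suppose that $p_{b_\gamma}\le q\le p_{a_\gamma}$ for all links. We use the following terms.
\begin{itemize}
\item A link is \emph{strict} if $p_{b_\gamma}<q<p_{a_\gamma}$, and \emph{flat} if $p_{b_\gamma}=q=p_{a_\gamma}$.
\item Each link which is not strict has one \emph{passive} endpoint, namely $b_\gamma$ if $p_{b_\gamma}=q$ and $a_\gamma$ otherwise. All other elements of $\{1,\ldots,N\}$ are \emph{active}.
\item $\kappa$ is the largest active $j$ with $p_j>1$.
\end{itemize}

\begin{Theorem}\label{thm:main}
Let $A$ be any real $N\times N$ matrix, $\vec p\in(0,\infty]^N$, $0<q\le\infty$ and $\lambda>0$. Then $T_\lambda$ is bounded from $L^{\vec p}$ to $L^q$ if and only if the following four conditions hold.
\begin{enumerate}
\item $A$ is invertible and
\begin{equation}\label{eq:homo}
 \frac1{p_1}+\ldots+\frac1{p_N}=\frac nq+d-\lambda.
\end{equation}
\item $p_j\ge1$ for all $j$, and $p_{b_\gamma}\le q\le p_{a_\gamma}$ for every link $\gamma$.
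\item There is a set $\cS$ of strict links such that fewer than $\#\cS$ flat links contain a member of $\cS$.
\item $p_\kappa\le q$.
\end{enumerate}
\end{Theorem}

Condition (iii) implies that there is a strict link. Hence $1<q<\infty$ and $\kappa$ is well defined. By Hall's marriage theorem \cite{Hall}, (iii) fails exactly when the strict links can be assigned to distinct flat links which contain them. Under (\ref{eq:minor}), strict and flat links never occur together, so this obstruction does not appear in \cite{CS1}. In Section~6 we give a family of operators for which (iii) says that the strict links outnumber the flat ones.

Theorem~\ref{thm:main} is the case $u=q$ of our second result, which concerns the Lorentz spaces $L^{q,u}$. When $q=\infty$ we allow only $u=\infty$. Let $Q$ be the set of all endpoints $j$ of links such that $p_j=q$.

\begin{Theorem}\label{thm:Lorentz}
Let $A$, $\vec p$, $q$ and $\lambda$ be as in Theorem~\ref{thm:main} and let $0<u\le\infty$. Then $T_\lambda$ is bounded from $L^{\vec p}$ to $L^{q,u}$ if and only if (i), (ii), (iii) and the following three conditions hold.
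\begin{enumerate}
\item[(a)] $u\ge p_\kappa$.
\item[(b)] If $Q\ne\emptyset$, then $u\ge q$.
\item[(c)] If $Q$ has an element smaller than $\kappa$, then $p_\kappa\le q$.
\end{enumerate}
In particular, the weak type estimate is equivalent to (i), (ii), (iii) and (c).
\end{Theorem}

Both theorems also cover a matrix $A$ with $d+n$ columns and fewer rows. If the rows are dependent, $T_\lambda$ is unbounded (see (P1) below). Otherwise, add rows on top to make $A$ invertible and give the new coordinates $y_0$ the index $\infty$. The operator norm does not change, since $F(y_0,y)\le\|F(\cdot,y)\|_{L^\infty}$ almost everywhere, with equality if $F$ does not depend on $y_0$. The choice $A=(I\ \,D)$ gives the potentials $\int f(y)|Dx-y|^{-\lambda}dy$ of \cite[Theorem 1.2]{CS1}. For the Riesz potential on $L^p$, Theorem~\ref{thm:Lorentz} is the classical estimate in $L^{q,p}$, see \cite{ONeil}. We do not treat mixed-norm target spaces. Nor do we characterize the estimates for (\ref{eq:KS}) itself, for which our conditions are only sufficient.

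The proof has two main ingredients. The first is a normal form of $A$. As in \cite{CS1}, we use triangular changes of variables and pass to the adjoint operator. The normal form is the known classification of the orbits of $GL_d\times GL_n$ on flags by clans, due to Matsuki and \=Oshima \cite{MO} and Yamamoto \cite{Yam}; see also \cite{Wyser}. The second ingredient, which is the heart of the paper, is an estimate for a sum over dyadic scales. For a single link it is an embedding of Jawerth's type \cite{Jawerth}. In general we compare two scales by reordering the integrations, and (iii) is exactly what produces a gain.

Section 2 contains the preliminary results, and Section 3 the estimate for the sum over scales. Theorem~\ref{thm:Lorentz} is proved in Section 4. In Section 5 we specialize it to the case (\ref{eq:minor}), and in Section 6 we give an example with $m=3$.

\section{Preliminary Results}

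\subsection{Mixed Norms}

We say that one variable comes \emph{before} another if it is integrated first. A mixed norm does not decrease if we raise the index of a variable in a probability space, or lower the index of a variable with counting measure. We also need two standard facts; for the second, see \cite{Fournier}.

\begin{Lemma}\label{Lm:mixed}
\begin{enumerate}
\item If $P$ is an invertible upper triangular matrix, then $\|f\circ P\|_{L^{\vec p}}=\prod_j|P_{jj}|^{-1/p_j}\|f\|_{L^{\vec p}}$.
\item Change the order of the variables in a mixed norm, each variable keeping its index. Suppose that whenever $v$ comes before $w$ in the old order and after $w$ in the new one, the index of $v$ is at most that of $w$. Then the norm does not decrease.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (i), change variables in $y_1$, $y_2,\ldots$ successively. For (ii), pass to the new order by transpositions of neighbours, each of which reverses one such pair $(v,w)$, and apply Minkowski's integral inequality at each step.
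\end{proof}

\subsection{The Normal Form}

Let $\Gamma$ be a family of $n$ intervals $\gamma=[a_\gamma,b_\gamma]$ with endpoints in $\{1,\ldots,N\}$, no two of which share an endpoint. Call $j$ \emph{free} if it is not an endpoint. Let $J$ be the set of the $d$ elements which are not left endpoints. For $t\in\bbR^J$ and $x\in\bbR^\Gamma$, define $y=y(t,x)$ by
\[
 y_{a_\gamma}=x_\gamma,\qquad y_{b_\gamma}=x_\gamma+t_{b_\gamma}\ \mbox{ if }a_\gamma<b_\gamma,\qquad y_j=t_j\ \mbox{ if $j$ is free}.
\]
This map preserves Lebesgue measure. We denote its inverse by $(t(y),x(y))$. From now on $|\cdot|$ is the maximum norm. Set
\begin{equation}\label{eq:model}
 Tf(x)=\int_{\bbR^J}\frac{f(y(t,x))}{|t|^\lambda}\,dt.
\end{equation}

\begin{Lemma}\label{Lm:normal}
Let $A$ be invertible. Then its links form a family $\Gamma$ as above, and $T_\lambda$ is bounded from $L^{\vec p}$ to $L^{q,u}$ if and only if $T$ is.
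\end{Lemma}

\begin{proof}
Write $A=(B\ \,C)$, where $B$ has $d$ columns. Then $\Pi$ is the projection onto $V=C\bbR^n$ along $U=B\bbR^d$. Let $F_j$ be the span of the first $j$ coordinate vectors. The chains $\Pi F_j$ and $V\cap F_j$ increase from $0$ to $V$ by at most one dimension at a time. Two complete flags have a common adapted basis. So there are a basis $(w_\gamma)$ of $V$ and injective maps $\gamma\mapsto a_\gamma$, $\gamma\mapsto b_\gamma$ such that for all $j$,
\begin{equation}\label{eq:flags}
 \Pi F_j=\spn\{w_\gamma:a_\gamma\le j\},\qquad V\cap F_j=\spn\{w_\gamma:b_\gamma\le j\}.
\end{equation}
Since $V\cap F_j\subset\Pi F_j$, we have $a_\gamma\le b_\gamma$. Suppose that $j=b_\gamma=a_\beta$. Then $F_j=F_{j-1}+\bbR w_\gamma$, so $\Pi F_{j-1}\ne\Pi F_j=\Pi F_{j-1}+\bbR w_\gamma$. Hence $a_\gamma=j$ and $\beta=\gamma$. Thus no two of the intervals $[a_\gamma,b_\gamma]$ share an endpoint. They are the links of $A$, because
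\[
 \rho(i,j)=\dim\Pi F_i-\dim(\Pi F_i\cap F_{j-1})=\#\{\gamma:a_\gamma\le i,\ b_\gamma\ge j\}.
\]

Next we choose $v_j\in F_j\setminus F_{j-1}$ for each $j$. If $a_\gamma=b_\gamma$, take $v_{a_\gamma}=w_\gamma$. If $a_\gamma<b_\gamma$, take $v_{a_\gamma}\in F_{a_\gamma}$ with $\Pi v_{a_\gamma}=w_\gamma$, and put $v_{b_\gamma}=w_\gamma-v_{a_\gamma}\in U$. If $j$ is free, then $\Pi F_j=\Pi F_{j-1}$ and we can take $v_j\in U$. The matrix $P=(v_1,\ldots,v_N)$ is invertible and upper triangular, and $(v_j)_{j\in J}$ is a basis of $U$. Therefore
\[
 Py(t,x)=\sum_{j\in J}t_jv_j+\sum_\gamma x_\gamma w_\gamma=BG_1t+CG_2x
\]
with invertible matrices $G_1$ and $G_2$. It follows that $T_\lambda f(G_2x)\approx T(f\circ P)(x)$, and Lemma~\ref{Lm:mixed}(i) completes the proof.
\end{proof}

\subsection{A Summation Lemma}

Case (1) of the next lemma is a dyadic form of Franke's embedding \cite{Franke}, and case (2) is a Hardy inequality. We include a proof.

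\begin{Lemma}\label{Lm:sum}
Let $1\le r<\infty$ and let $\phi_k\ge0$, $k\in\bbZ$, be functions on $\bbR$. Suppose that either
\begin{enumerate}
\item[(1)] $1\le\tilde r<r$ and each $\phi_k$ is constant on the dyadic intervals of length $2^k$, or
\item[(2)] $r<\tilde r<\infty$ and each $\phi_k$ vanishes outside a set of measure at most $3\cdot2^k$.
\end{enumerate}
Then $\|\sum_k\phi_k\|_{L^r}\lesssim\|c\|_{\ell^r}$, where $c_k=2^{k(1/r-1/\tilde r)}\|\phi_k\|_{L^{\tilde r}}$.
\end{Lemma}

\begin{proof}
We may assume that $0<\|c\|_{\ell^r}<\infty$. Let $1/\tau_\pm=1/r\pm\eta$ with $\eta>0$ small. In both cases
\[
 \|\phi_k\|_{L^{\tau_\pm}}\lesssim2^{k(1/\tau_\pm-1/\tilde r)}\|\phi_k\|_{L^{\tilde r}}=2^{\pm k\eta}c_k.
\]
Put $\bar c_k=\sum_l2^{-|k-l|/(2r)}c_l$ and $w_k=2^k\bar c_k^{\,-r}$. Then $c_k\le\bar c_k$, $\|\bar c\|_{\ell^r}\lesssim\|c\|_{\ell^r}$ and $w_{k+1}\ge\sqrt2\,w_k$. The functions $\Phi_\pm=\sup_kw_k^{\mp\eta}\phi_k$ satisfy
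\[
 \int\Phi_\pm^{\tau_\pm}\lesssim\sum_k\bar c_k^{\,(1\pm r\eta)\tau_\pm}=\sum_k\bar c_k^{\,r}.
\]
Since $\sum_k\phi_k\le\sum_k\min\{w_k^\eta\Phi_+,w_k^{-\eta}\Phi_-\}\lesssim(\Phi_+\Phi_-)^{1/2}$, the conclusion follows from H\"older's inequality.
\end{proof}

\section{An Estimate for the Sum over Scales}

Fix a family $\Gamma$ as in Section 2.2. We work here with the dual indices. Let $\vec r\in[1,\infty]^N$ and $1<s<\infty$. We call $(\vec r,s)$ \emph{admissible} if $r_{a_\gamma}\le s\le r_{b_\gamma}$ for all $\gamma$ and condition (iii) of Theorem~\ref{thm:main} holds. Strict now means $r_{a_\gamma}<s<r_{b_\gamma}$, and flat means $r_{a_\gamma}=s=r_{b_\gamma}$. Put
\[
 \lambda(\vec r,s)=\sum_{j=1}^N\frac1{r_j}-\frac ns.
\]
For $k\in\bbZ$ and a Borel function $h\ge0$ on $\bbR^\Gamma$, define
\[
 S_kh(y)=h(x(y))\prod_{j\ \mathrm{free}}\chi_{\{|y_j|\le2^k\}}\prod_{\gamma\in\Gamma}\chi_{\{|\lfloor2^{-k}y_{a_\gamma}\rfloor-\lfloor2^{-k}y_{b_\gamma}\rfloor|\le1\}}.
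\]

\begin{Proposition}\label{prop:scales}
If $(\vec r,s)$ is admissible, then
\[
 \sum_{k\in\bbZ}\big(2^{-k\lambda(\vec r,s)}\|S_kh\|_{L^{\vec r}}\big)^s\lesssim\|h\|_{L^s}^s.
\]
\end{Proposition}

We first express each term as a mixed norm of $h$. At scale $k$, write
\[
 x_\gamma=\xi_\gamma+\zeta_\gamma,\qquad\xi_\gamma\in[0,2^k),\quad\zeta_\gamma\in2^k\bbZ.
\]
We use normalized Lebesgue measure for $\xi_\gamma$ and counting measure for $\zeta_\gamma$. Put $\xi_\gamma$ at the place $a_\gamma$ with the index $r_{a_\gamma}$, and $\zeta_\gamma$ at the place $b_\gamma$ with the index $r_{b_\gamma}$. Order these $2n$ variables by their places, with $\xi_\gamma$ before $\zeta_\gamma$ if $a_\gamma=b_\gamma$. Let $[h]_k$ be $2^{kn/s}$ times the resulting mixed norm of $h$.

The function $S_kh$ is a sum of at most $3^n$ translates, in the variables $y_{b_\gamma}$ with $a_\gamma<b_\gamma$, of its restriction to the set where $\lfloor2^{-k}y_{a_\gamma}\rfloor=\lfloor2^{-k}y_{b_\gamma}\rfloor$ for all $\gamma$. In the norm of this restriction, the integration in $y_j$ gives a factor comparable to $2^{k/r_j}$, together with the norms in the variables at the place $j$. Hence
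\begin{equation}\label{eq:bracket}
 2^{-k\lambda(\vec r,s)}\|S_kh\|_{L^{\vec r}}\lesssim[h]_k.
\end{equation}
Let $[h]_k^*$ be defined like $[h]_k$, but with the index $s$ for every $\zeta_\gamma$. Raising the indices of the $\xi_\gamma$ to $s$ shows that
\begin{equation}\label{eq:trivial}
 [h]_k^*\le\|h\|_{L^s}.
\end{equation}

Let $\Gamma_1=\{\beta\in\Gamma:r_{b_\beta}>s\}$. We say that $\Omega\subset\bbR^\Gamma$ is \emph{$(k,M)$-thin} if the following holds at scale $k$ for every $\beta\in\Gamma_1$: once the variables after $\zeta_\beta$ are fixed, $\zeta_\beta$ takes at most $M$ values on $\Omega$. Subsets of thin sets are thin.

The first lemma reduces the problem to thin sets. Rearrangements are used in a similar way in Vyb\'iral's proof of the Jawerth--Franke embeddings \cite{Vybiral}.

\begin{Lemma}\label{Lm:thin}
There is an $\varepsilon>0$ with the following property. Let $h\ge0$ be bounded with compact support and let $k\in\bbZ$. Then there are $(k,2^{|\nu|})$-thin Borel sets $\Omega_{k,\nu}$, where $\nu\in\{0,1,2,\ldots\}^{\Gamma_1}$ and $|\nu|=\sum_\beta\nu_\beta$, such that
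\[
 [h]_k\le\sum_\nu2^{-\varepsilon|\nu|}[h\chi_{\Omega_{k,\nu}}]_k^*.
\]
\end{Lemma}

\begin{proof}
Take $\varepsilon=\min\{1/s-1/r_{b_\beta}:\beta\in\Gamma_1\}$. Let $\beta\in\Gamma_1$ and $r=r_{b_\beta}$. For a sequence $g_1\ge g_2\ge\ldots\ge0$, we have
\[
 \|g\|_{\ell^r}\le\sum_{i\ge0}2^{i/r}g_{2^i}\le\sum_{i\ge0}2^{-\varepsilon i}\Big(\sum_{l\le2^i}g_l^s\Big)^{1/s}.
\]
Fix the variables after $\zeta_\beta$, and let $g(\zeta_\beta)$ be the norm of $h$ in the variables before $\zeta_\beta$. This sequence has finite support. Arrange it in decreasing order, breaking ties by a fixed enumeration of $2^k\bbZ$. Let $Z_i$ be the set of all $x$ for which $\zeta_\beta$ is among the first $2^i$ positions. This is a Borel set, and $\chi_{Z_i}$ does not depend on the variables before $\zeta_\beta$.

Apply the displayed inequality to $g$, and then the triangle inequality in the later variables. This bounds the norm of $h$ by the sum over $i$ of $2^{-\varepsilon i}$ times the norm of $h\chi_{Z_i}$, where $\zeta_\beta$ now has the index $s$. Repeat the step for the next element of $\Gamma_1$ and each function $h\chi_{Z_i}$, and so on. The sets $\Omega_{k,\nu}$ are the intersections of the sets chosen along the way.
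\end{proof}

The second lemma shows that a set which is thin at one scale contributes little at much larger scales. This is where (iii) is used.

\begin{Lemma}\label{Lm:two}
There is an $\eta>0$ with the following property. If $l\ge0$, $M\ge1$ and $g$ vanishes outside a $(k-l,M)$-thin set, then
\[
 [g]_k^*\le\min\{1,M^n2^{-l}\}^\eta\,\|g\|_{L^s}.
\]
\end{Lemma}

\begin{proof}
Let $\cS$ be as in (iii), and let $\cU$ be the set of all links which contain a member of $\cS$. A link which contains a member of $\cU$ belongs to $\cU$. Set
\[
 n_1=\#\{\gamma\in\cU:r_{a_\gamma}<s\},\qquad n_2=\#\{\gamma\in\cU:r_{b_\gamma}=s\}.
\]
Then $n_1-n_2$ is the number of strict links in $\cU$ minus the number of flat links in $\cU$. Since $\cS\subset\cU$, condition (iii) gives $n_1-n_2\ge1$. Let $\sigma$ be the largest of the numbers $r_{a_\gamma}$ which are smaller than $s$, and put $\eta=1/\sigma-1/s$.

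By a dilation we may assume that $k=l$. Put $L=2^l$ and write
\[
 x_\gamma=\xi'_\gamma+\omega_\gamma+\zeta_\gamma,\qquad\xi'_\gamma\in[0,1),\quad\omega_\gamma\in\{0,\ldots,L-1\},\quad\zeta_\gamma\in L\bbZ,
\]
with Lebesgue measure for $\xi'_\gamma$ and counting measure for $\omega_\gamma$ and $\zeta_\gamma$. Give $\omega_\gamma$ the index $\sigma$ if $\gamma\in\cU$, and give all the other variables the index $s$. We consider two orders of these $3n$ variables. In both of them $\xi'_\gamma$ is at the place $a_\gamma$, $\zeta_\gamma$ is at the place $b_\gamma$, and variables at the same place are taken in the order $\xi',\omega,\zeta$. In order I, $\omega_\gamma$ is at the place $a_\gamma$. In order II, it is at the place $b_\gamma$. Denote the two norms by $\|\cdot\|_{\rm I}$ and $\|\cdot\|_{\rm II}$.

In $[g]_l^*$, raise the index of $\xi_\gamma=\xi'_\gamma+\omega_\gamma$ to $\sigma$ for the $n_1$ links $\gamma\in\cU$ with $r_{a_\gamma}<s$, and to $s$ for all other links. The normalizations of the measures and the factor $L^{n/s}$ then combine to $L^{-\eta n_1}$. Next raise the index of every $\xi'_\gamma$ to $s$, and lower that of $\omega_\gamma$ to $\sigma$ for the remaining $\gamma\in\cU$. We obtain
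\begin{equation}\label{eq:I}
 [g]_l^*\le L^{-\eta n_1}\|g\|_{\rm I}.
\end{equation}

Suppose that $v$ comes before $w$ in order I and after $w$ in order II. Only the variables $\omega_\beta$ move, and they move to later places, so $v=\omega_\beta$ for some $\beta$. If $w$ has the index $\sigma$, then $w=\omega_\gamma$ with $\gamma\in\cU$ and $a_\beta<a_\gamma\le b_\gamma<b_\beta$. In that case $\beta\in\cU$, so $v$ has the index $\sigma$ too. Thus the index of $v$ never exceeds that of $w$, and Lemma~\ref{Lm:mixed}(ii) gives
\begin{equation}\label{eq:II}
 \|g\|_{\rm I}\le\|g\|_{\rm II}.
\end{equation}

Finally, let $\beta\in\cU$ and fix the variables after $\omega_\beta$ in order II. This fixes all variables of scale $0$ whose places are larger than $b_\beta$. If $\beta\in\Gamma_1$, thinness shows that $\omega_\beta$ takes at most $M$ values on the set where $g\ne0$. For the other $n_2$ links in $\cU$, it takes at most $L$ values. By H\"older's inequality, changing the index of $\omega_\beta$ from $\sigma$ to $s$ costs a factor $M^\eta$ or $L^\eta$, respectively. Hence
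\begin{equation}\label{eq:III}
 \|g\|_{\rm II}\le M^{\eta n}L^{\eta n_2}\|g\|_{L^s}.
\end{equation}
The lemma follows from (\ref{eq:trivial})--(\ref{eq:III}) and $n_1-n_2\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scales}]
By monotone convergence, we may assume that $h$ is bounded with compact support and that the sum runs over $|k|\le K$. Fix $\nu$ and put
\[
 \Omega'_k=\Omega_{k,\nu}\setminus\bigcup_{-K\le i<k}\Omega_{i,\nu},\qquad c_k=\|h\chi_{\Omega'_k}\|_{L^s},
\]
with $c_k=0$ for $|k|>K$. The sets $\Omega'_k$ are disjoint, so $\|c\|_{\ell^s}\le\|h\|_{L^s}$. Moreover, $\Omega_{k,\nu}\subset\bigcup_{i\le k}\Omega'_i$, and $\Omega'_i$ is $(i,2^{|\nu|})$-thin. By Lemma~\ref{Lm:two},
\[
 [h\chi_{\Omega_{k,\nu}}]_k^*\le\sum_{l\ge0}\min\{1,2^{n|\nu|-l}\}^\eta c_{k-l}.
\]
By Young's inequality, the $\ell^s$ norm in $k$ of the left side is at most $C(1+|\nu|)\|h\|_{L^s}$. Since $\sum_\nu2^{-\varepsilon|\nu|}(1+|\nu|)<\infty$, Lemma~\ref{Lm:thin} and (\ref{eq:bracket}) finish the proof.
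\end{proof}

\section{Fractional Integrals with Arbitrary Matrices}

In this section we prove Theorem~\ref{thm:Lorentz}. For $u=q$, conditions (a)--(c) reduce to (iv), so Theorem~\ref{thm:main} follows.

\subsection{Proof of Theorem~\ref{thm:Lorentz}: The Necessity}

Suppose that $T_\lambda$ is bounded from $L^{\vec p}$ to $L^{q,u}$. We proceed in six parts.

\medskip
(P1) \emph{Condition (i).} If the range of $A$ is a proper subspace, its characteristic function $f$ has norm $0$, while $T_\lambda f\equiv\infty$. So $A$ is invertible, and by Lemma~\ref{Lm:normal} we may work with the operator $T$ in (\ref{eq:model}). The identity $T(f(\cdot/\delta))(x)=\delta^{d-\lambda}Tf(x/\delta)$, $\delta>0$, gives (\ref{eq:homo}).

\medskip
(P2) \emph{We show that $p_j\ge1$ for $j\in J$, that $p_{b_\gamma}\le q\le p_{a_\gamma}$, and that (b) holds.} Let $j\in J$, $0<\delta<1$ and $f=\chi_{\{|y_j|\le\delta\}}\prod_{i\ne j}\chi_{\{|y_i|\le3\}}$. Then $Tf\gtrsim\delta$ for $|x|\le1$. So $\delta\lesssim\delta^{1/p_j}$ and $p_j\ge1$.

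Let $\gamma=[a,b]$ be a link. For $\phi\ge0$ supported in $[0,1]$, take $f=\phi(y_a)\prod_{i\ne a}\chi_{\{|y_i|\le3\}}$. Then $Tf(x)\gtrsim\phi(x_\gamma)$ for $|x|\le1$, and so $L^{p_a}(0,1)\subset L^{q,u}(0,1)$. For $\phi\ge0$ constant on each interval $[l,l+1)$, $l\in\bbZ$, take
\[
 f=\phi(y_b)\,\chi_{\{|y_a-y_b|\le1\}}\prod_{i\ne a,b}\chi_{\{|y_i|\le3\}}.
\]
Then $\|f\|_{L^{\vec p}}\approx\|\phi\|_{L^{p_b}}$, and $Tf(x)\gtrsim\phi(x_\gamma)$ when $|x_\beta|\le1$ for all $\beta\ne\gamma$. So $\ell^{p_b}\subset\ell^{q,u}$. The two embeddings give $p_b\le q\le p_a$, and they give $u\ge q$ if $p_a=q$ or $p_b=q$.

\medskip
(P3) \emph{A family of test functions.} Let $\mu$ be an injective map from some set of strict links to the flat links, such that $\alpha\subset\mu(\alpha)$. We call $\alpha$ and $\mu(\alpha)$ \emph{matched}. Let $n_0$ be the number of unmatched strict links. We define coordinates $z$, and call certain endpoints \emph{long} or \emph{short}, as follows.
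\begin{itemize}
\item If $\beta=\mu(\alpha)$, so that $a_\beta<a_\alpha<b_\alpha<b_\beta$, put
\[
 z_{a_\beta}=y_{a_\beta}-y_{a_\alpha},\qquad z_{a_\alpha}=y_{a_\alpha}-y_{b_\beta},\qquad z_{b_\alpha}=y_{b_\alpha}-y_{b_\beta}.
\]
Here $b_\beta$ is long and $a_\beta$ is short.
\item If $\gamma$ is unmatched and $p_{b_\gamma}=q$, then $b_\gamma$ is long. If also $a_\gamma<b_\gamma$, put $z_{a_\gamma}=y_{a_\gamma}-y_{b_\gamma}$.
\item If $p_{b_\gamma}<q=p_{a_\gamma}$, then $a_\gamma$ is short.
\item In all remaining cases, $z_j=y_j$.
\end{itemize}
By Lemma~\ref{Lm:mixed}(i), we may compute $L^{\vec p}$ norms in the coordinates $z$. There are $n-n_0$ long or short endpoints, and each has the index $q$. Let $I$ be the set of the other $d+n_0$ elements of $\{1,\ldots,N\}$. By (\ref{eq:homo}),
\begin{equation}\label{eq:sumI}
 \sum_{j\in I}\Big(1-\frac1{p_j}\Big)=\lambda+n_0-\frac{n_0}q.
\end{equation}
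By (P2), $p_j\ge1$ for $j\in I$; note that a left endpoint in $I$ belongs to a link with $a<b$, and then $p_a\ge p_b\ge1$. Some $j\in I$ has $p_j>1$. This follows from (\ref{eq:sumI}) if $n_0=0$, and otherwise we can take the left endpoint of a strict link. Let $j_*$ be the largest such $j$. Put $I_*=\{j\in I:j\le j_*\}$ and $\theta=\sum_{j\in I_*}1/p_j$.

Let $K$ be a large integer and $R=2^{(n+1)K+3}$. For $1\le k\le K$, let $f_k$ be $2^{-k\theta}$ times the characteristic function of the box
\begin{align*}
 &z_j\in[2^k,2^{k+1})\quad(j\in I_*),&&z_j\in[0,1)\quad(j\in I\setminus I_*),\\
 &|z_j|\le R\quad(j\mbox{ long}),&&|z_j|\le1\quad(j\mbox{ short}).
\end{align*}
The ranges of $z_{j_*}$ are disjoint, and the ranges of the later variables do not depend on $k$. Hence, if $n_*$ is the number of long endpoints, $f=\sum_{k=1}^Kf_k$ satisfies
\begin{equation}\label{eq:normf}
 \|f\|_{L^{\vec p}}\approx K^{1/p_{j_*}}R^{n_*/q}.
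\end{equation}
Let $E_k$ be the set of all $x$ such that
\begin{align*}
 &x_\alpha\in[2^k,2^{k+1})\quad(\alpha\mbox{ strict, unmatched}),&&|x_{\mu(\alpha)}-x_\alpha|\le1\quad(\alpha\mbox{ strict, matched}),\\
 &|x_\gamma|\le R/2\quad(b_\gamma\mbox{ long}),&&|x_\gamma|\le1\quad(p_{b_\gamma}<q=p_{a_\gamma}).
\end{align*}
Then $|E_k|\approx2^{kn_0}R^{n_*}$.

Fix $x\in E_k$. For an unmatched strict link $\alpha$, we have $a_\alpha\in I_*$, and $z_{a_\alpha}=x_\alpha$ lies in the required range. The short coordinates also lie in their ranges. The remaining $d$ coordinates $z_j$, $j\in I$, are given by
\begin{align*}
 z_j&=t_j&&(j\mbox{ free}),\\
 z_{a_\gamma}&=-t_{b_\gamma}&&(\gamma\mbox{ unmatched},\ a_\gamma<b_\gamma,\ p_{b_\gamma}=q),\\
 z_{b_\gamma}&=t_{b_\gamma}+x_\gamma&&(\gamma\mbox{ unmatched},\ p_{b_\gamma}<q),\\
 z_{a_\alpha}&=-t_{b_\beta}+x_\alpha-x_\beta,\quad z_{b_\alpha}=z_{a_\alpha}+t_{b_\alpha}&&(\beta=\mu(\alpha)).
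\end{align*}
This is a measure-preserving affine function of $t$. When these $d$ coordinates lie in their ranges, we have $|t|\le2^{k+2}$, and then the long coordinates lie in $[-R,R]$. So (\ref{eq:sumI}) gives
\begin{equation}\label{eq:lower}
 Tf_k(x)\gtrsim2^{-k\theta}\,2^{-k\lambda}\,2^{k(\#I_*-n_0)}=2^{-kn_0/q},\qquad x\in E_k.
\end{equation}

(P4) \emph{Conditions (ii) and (iii).} If (iii) fails, Hall's theorem \cite{Hall} provides a map $\mu$ defined on all strict links (the empty map if there are none). Then $n_0=0$ and the sets $E_k$ coincide. By (\ref{eq:lower}), $Tf\gtrsim K$ on a set of measure comparable to $R^{n_*}$. Now (\ref{eq:normf}) gives $K\lesssim K^{1/p_{j_*}}$, which is false for large $K$. So (iii) holds. In particular, there is a strict link and $1<q<\infty$. Together with (P2), this proves (ii).

\medskip
(P5) \emph{Condition (a).} From now on, let $\mu$ be the empty map. Then $n_0\ge1$, $I$ is the set of active elements and $j_*=\kappa$. By (\ref{eq:lower}), the decreasing rearrangement of $Tf$ satisfies $(Tf)^*(\tau)\gtrsim R^{n_*/q}\tau^{-1/q}$ for $|E_1|\le\tau<|E_K|$. Hence $\|Tf\|_{L^{q,u}}\gtrsim K^{1/u}R^{n_*/q}$, and (\ref{eq:normf}) gives $u\ge p_\kappa$.

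\medskip
(P6) \emph{Condition (c).} Suppose that $j\in Q$ is an endpoint of $\gamma$ and that $j<\kappa$. Put $\delta_k=2^{-kn_0}$. If $j=a_\gamma$, let $Z_k=\bbZ+[0,\delta_k)$ and set
\[
 \tilde f_k=\delta_k^{-1/q}\chi_{Z_k}(y_j)f_k,\qquad\tilde E_k=\{x\in E_k:x_\gamma\in Z_k\}.
\]
If $j=b_\gamma>a_\gamma$, then $j$ is long, and we set
\[
 \tilde f_k=\delta_k^{-1/q}\chi_{\{|y_j|\le\delta_kR\}}f_k,\qquad\tilde E_k=\{x\in E_k:|x_\gamma|\le\delta_kR/2\}.
\]
In both cases, $\tilde f_k$ and $f_k$ have the same norm in $y_1,\ldots,y_j$ when the later variables are fixed. In the first case this holds because $y_j$ then ranges over an interval of integer length. Since $j<\kappa$ and the ranges of $z_\kappa$ are disjoint, $\tilde f=\sum_k\tilde f_k$ satisfies (\ref{eq:normf}).

The sets $\tilde E_k$ are disjoint, and $|\tilde E_k|\approx R^{n_*}$. As $\delta_kR\ge2^{K+3}$, the proof of (\ref{eq:lower}) gives $T\tilde f_k\gtrsim1$ on $\tilde E_k$. Therefore $K^{1/q}\lesssim K^{1/p_\kappa}$, and so $p_\kappa\le q$. This proves the necessity.\qed

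\subsection{Proof of Theorem~\ref{thm:Lorentz}: The Sufficiency}

Assume (i)--(iii) and (a)--(c). Put $r_j=p'_j$ and $s=q'$. Then $(\vec r,s)$ is admissible, $\lambda=\lambda(\vec r,s)$ and $r_\kappa<\infty$. Each $j>\kappa$ is passive or has $p_j=1$. So
\begin{equation}\label{eq:after}
 r_j\in\{s,\infty\}\qquad\mbox{for }j>\kappa.
\end{equation}
For $h\ge0$, we have
\[
 \int_{\bbR^n}Tf\cdot h=\int_{\bbR^N}f\cdot Gh,\qquad\mbox{where }Gh(y)=\frac{h(x(y))}{|t(y)|^\lambda}.
\]
By H\"older's inequality and the duality of Lorentz spaces \cite[Chapter 4]{BS}, it suffices to prove the following estimates for bounded $h$ with compact support:
\begin{align}
 \|Gh\|_{L^{\vec r}}&\lesssim\|h\|_{L^s}&&\mbox{if $Q\ne\emptyset$ and $p_\kappa\le q$},\label{eq:goal1}\\
 \|Gh\|_{L^{\vec r}}&\lesssim\|h\|_{L^{s,r_\kappa}}&&\mbox{if $Q=\emptyset$ or $p_\kappa>q$}.\label{eq:goal2}
\end{align}
Indeed, they show that $T$ maps into $L^q$ and $L^{q,p_\kappa}$, respectively. By (b) and (a), these spaces embed in $L^{q,u}$.

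First we reduce to the case where $\kappa$ is not the left endpoint of a flat link. Suppose that $[\kappa,b]$ is flat. Then $\kappa<b$, since $\kappa$ is active, and the estimate to be proved is (\ref{eq:goal1}). Move $y_\kappa$ in the order of integration to the position just after $y_b$. By (\ref{eq:after}) and Lemma~\ref{Lm:mixed}(ii), the norm of $Gh$ does not decrease. The substitution $y_b\to y_b+y_\kappa$ now preserves the norm. The result is the function $Gh$ of a new family, in which $y_b$ is free and $y_\kappa$ is a one-point link, both with the index $s$. The other links keep their relative positions. A one-point link contains no strict link, so (iii) still holds. The new $\kappa$ is the position of $y_b$, which is free and has the index $s$. This completes the reduction.

There remain three possibilities for $\kappa$. In each of them we choose a finite index $\tilde r_\kappa$.
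\begin{itemize}
\item $\kappa$ is a right endpoint with $r_\kappa>s$. Take $s<\tilde r_\kappa<r_\kappa$.
\item $\kappa$ is a left endpoint with $r_\kappa<s$. Take $r_\kappa<\tilde r_\kappa<s$.
\item $\kappa$ is free. Take $\tilde r_\kappa>r_\kappa$.
\end{itemize}
Put $\tilde r_j=r_j$ for $j\ne\kappa$. The new indices are admissible with $s$, and the strict and flat links are unchanged. They give $\tilde\lambda:=\lambda-1/r_\kappa+1/\tilde r_\kappa$ in place of $\lambda$. Define a function of $y''=(y_{\kappa+1},\ldots,y_N)$ by
\[
 H_kh=2^{-k\tilde\lambda}\|S_kh\|_{L^{(\tilde r_1,\ldots,\tilde r_\kappa)}_{(y_1,\ldots,y_\kappa)}},
\]
and let $\|\cdot\|_X$ be the mixed norm in $y''$ with the indices $r_{\kappa+1},\ldots,r_N$. If $\kappa=N$, this norm is the absolute value.

We have $Gh\lesssim\sum_k2^{-k\lambda}S_kh$ almost everywhere. Fix $y''$, and let $\phi_k(y_\kappa)$ be the norm of $2^{-k\lambda}S_kh$ in $y_1,\ldots,y_{\kappa-1}$. If $\kappa$ is a right endpoint, $\phi_k$ is constant on the dyadic intervals of length $2^k$. In the other two cases, it vanishes outside an interval of length $3\cdot2^k$. The triangle inequality and Lemma~\ref{Lm:sum} give
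\begin{equation}\label{eq:separate}
 \|Gh\|_{L^{\vec r}}\lesssim\Big\|\,\|(H_kh)_k\|_{\ell^{r_\kappa}}\Big\|_X.
\end{equation}

\subsubsection{The Case $Q\ne\emptyset$ and $p_\kappa\le q$}

Here $r_\kappa\ge s$, and all the indices of $X$ are at least $s$. By (\ref{eq:separate}), Lemma~\ref{Lm:mixed}(ii) and Proposition~\ref{prop:scales},
\[
 \|Gh\|_{L^{\vec r}}\lesssim\Big\|\,\|(H_kh)_k\|_{\ell^s}\Big\|_X\le\Big(\sum_k\|H_kh\|_X^s\Big)^{1/s}\lesssim\|h\|_{L^s}.
\]
This is (\ref{eq:goal1}).

\subsubsection{The Case $Q=\emptyset$ or $p_\kappa>q$}

We use a real interpolation argument in the spirit of \cite{Cwikel}, which we carry out directly. By (c), all elements of $Q$ are larger than $\kappa$. So no flat link has two distinct endpoints, since its left endpoint would be an active element of $Q$. Hence $Q$ is the set of passive endpoints, and $\#Q=n-n_0$, where $n_0\ge1$ is the number of strict links.

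Let $1/s_\pm=1/s\pm\eta$ with $\eta>0$ small. Put $r_j^\pm=s_\pm$ for $j\in Q$ and $r_j^\pm=\tilde r_j$ otherwise. Then $(\vec r^{\,\pm},s_\pm)$ is admissible, with the same strict and flat links, and
\[
 \lambda(\vec r^{\,\pm},s_\pm)=\tilde\lambda\mp\delta,\qquad\mbox{where }\delta=\eta n_0.
\]
Let $X_\pm$ be the norm in $y''$ with the indices $r_j^\pm$, $j>\kappa$. Each of these indices is $s_\pm$ or $\infty$. If $Q\ne\emptyset$, then $r_\kappa<s$. So for small $\eta$, all the indices of $X_\pm$ are at least $r_\kappa$. By Lemma~\ref{Lm:mixed}(ii) and Proposition~\ref{prop:scales},
\begin{equation}\label{eq:max}
 \Big\|\sup_k2^{\pm k\delta}H_kg\Big\|_{X_\pm}\le\Big(\sum_k\|2^{\pm k\delta}H_kg\|_{X_\pm}^{s_\pm}\Big)^{1/s_\pm}\lesssim\|g\|_{L^{s_\pm}}.
\end{equation}

Let $h^*$ be the decreasing rearrangement of $h$. For $i\in\bbZ$, let $h_i$ be the restriction of $h$ to the set $\{h^*(2^{(i+1)n_0})<h\le h^*(2^{in_0})\}$, and put $c_i=2^{in_0/s}h^*(2^{in_0})$. Then $h=\sum_ih_i$ almost everywhere, $\|c\|_{\ell^{r_\kappa}}\approx\|h\|_{L^{s,r_\kappa}}$ and $\|h_i\|_{L^{s_\pm}}\lesssim2^{\pm i\delta}c_i$. By (\ref{eq:max}), the functions
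\[
 \Psi_i^\pm=\sup_k2^{\pm(k-i)\delta}H_kh_i
\]
satisfy $\|\Psi_i^\pm\|_{X_\pm}\lesssim c_i$. For every integer $w$,
\[
 H_kh\le\sum_{i\le k-w}2^{-(k-i)\delta}\Psi_i^++\sum_{i>k-w}2^{(k-i)\delta}\Psi_i^-.
\]
Put $\Psi^\pm=\|(\Psi_i^\pm)_i\|_{\ell^{r_\kappa}}$. Using Young's inequality and choosing the best $w$ for each $y''$, we get
\[
 \|(H_kh)_k\|_{\ell^{r_\kappa}}\lesssim\inf_{w\in\bbZ}\big(2^{-w\delta}\Psi^++2^{w\delta}\Psi^-\big)\lesssim(\Psi^+\Psi^-)^{1/2}.
\]
By Lemma~\ref{Lm:mixed}(ii), $\|\Psi^\pm\|_{X_\pm}\lesssim\|c\|_{\ell^{r_\kappa}}$. Since $2/r_j=1/r_j^++1/r_j^-$ for $j>\kappa$, (\ref{eq:separate}) and H\"older's inequality yield
\[
 \|Gh\|_{L^{\vec r}}\lesssim\|\Psi^+\|_{X_+}^{1/2}\|\Psi^-\|_{X_-}^{1/2}\lesssim\|h\|_{L^{s,r_\kappa}}.
\]
This is (\ref{eq:goal2}), and the proof of Theorem~\ref{thm:Lorentz} is complete.\qed

\section{The Case of an Invertible Minor}

In the last two sections, $d=mn$ and $p_k$ denotes the common index of the $k$-th block of $n$ coordinates. Write $A=(A_{i,j})_{1\le i,j\le m+1}$ with $n\times n$ blocks. Let $\rho_k$ be the rank of $(A_{i,m+1})_{k\le i\le m+1}$, with $\rho_{m+2}=0$. Set
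\[
 \cK=\{k\ge2:\rho_k>\rho_{k+1}\},\qquad k_0=\max\{k\ge1:p_k>1\}.
\]
For $u=q$, the following result is \cite[Theorem 1.1]{CS1}.

\begin{Corollary}
Suppose that $A$ and $(A_{i,j})_{2\le i\le m+1,\,1\le j\le m}$ are invertible, that $1\le p_k\le\infty$ for all $k$, and that $\lambda>0$ satisfies $\sum_k1/p_k=1/q+m-\lambda/n$. Then $T_\lambda$ is bounded from $L^{\vec p}$ to $L^{q,u}$ if and only if
\[
 \rho_2=n,\qquad\min_{k\in\cK}p_k<q<p_1,\qquad\max_{k\in\cK}p_k\le q,\qquad u\ge p_{k_0},
\]
and, in case $\max_{k\in\cK}p_k=q$, also $p_{k_0}\le q\le u$.
\end{Corollary}

\begin{proof}
In the notation of Lemma~\ref{Lm:normal}, the minor is invertible exactly when $U\cap F_n=0$. Then $\Pi F_n=V$, so the left endpoints are $1,\ldots,n$. By (\ref{eq:flags}), the $k$-th block contains $\rho_k-\rho_{k+1}$ right endpoints. A strict link can exist only if $p_1>q$. In that case there is no flat link, and (ii) excludes right endpoints from the first block. So (ii) and (iii) together are equivalent to the first three displayed conditions.

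Assume these conditions. A block of $n$ passive elements would contain all the right endpoints, leaving no strict link. Hence every block has an active element, and $\kappa$ lies in the block $k_0$. The set $Q$ consists of the right endpoints in the blocks with $p_k=q$. Each such block has $k\le k_0$, and $k=k_0$ implies $p_{k_0}=q$. So (a)--(c) are equivalent to the remaining conditions.
\end{proof}

\section{An Example with $m=3$}

Let $0\le k<n$, and write the vectors of $\bbR^n$ as $x=(x',x'')\in\bbR^k\times\bbR^{n-k}$. For $f$ on $(\bbR^n)^4$, define
\[
 L_kf(x)=\int_{\bbR^{3n}}\frac{f\big((x',t_1''),\,(t_1',x''),\,(t_2',x''+t_2''),\,(x'+t_3',t_3'')\big)}{(|t_1|+|t_2|+|t_3|)^\lambda}\,dt_1\,dt_2\,dt_3.
\]
Hypothesis (\ref{eq:minor}) fails, because $t_1''$ occurs only in the first block.

\begin{Corollary}
Let $\vec p=(q,p_2,p_3,q)$ with $1\le p_3<q<p_2\le\infty$, and let $\lambda=n(3-1/q-1/p_2-1/p_3)$. If $2k<n$, then $L_k$ is bounded from $L^{\vec p}$ to $L^q$. If $2k\ge n$, it is not bounded even from $L^{\vec p}$ to $L^{q,\infty}$.
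\end{Corollary}

\begin{proof}
The operator is already in normal form. It has $k$ flat links, which join the first block to the fourth, and $n-k$ strict links, which join the second block to the third. Conditions (i) and (ii) hold. The last coordinate is free and has the index $q$, so (iv) holds as well. Every flat link contains every strict link. Hence (iii) is equivalent to $n-k>k$.
\end{proof}

\end{document}
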